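# The Jacod–Rosenbaum central limit theorem from Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacod and Rosenbaum proved a stable central limit theorem, with four bias terms, for the plug-in estimator of $\int_0^t g(c_s)\,ds$ based on windows of order $\sqrt n$. We give a short proof. We join the spot volatility to its local estimator by a semimartingale path, apply Itô's formula along this path, and average over the windows. The Gaussian limit and the three interior biases are terms of the resulting identity. The proof needs only that $g$ is $C^2$ and that $c$ is a semimartingale. We also recover the central limit theorem for their debiased estimator.

## 1. Introduction

### Setting and statement

We work on a filtered probability space satisfying the usual conditions, with a Brownian motion $W$. The $d$-dimensional process
$$X_t=X_0+X'_t+\sum_{s\le t}\Delta X_s,\qquad X'_t=\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s,$$
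is observed at the times $t_j=j\Delta_n$, where $\Delta_n\to0$. Put $c=\sigma\sigma^*$ and $\Delta_j^nX=X_{t_j}-X_{t_{j-1}}$. For a window size $k=k_n$, write
$$h=k\Delta_n,\qquad \theta_n=k\sqrt{\Delta_n}=h/\sqrt{\Delta_n},\qquad I_i=(t_i,t_i+h],\qquad \ell=\lfloor t/\Delta_n\rfloor-k .$$
Given truncation levels $u_n\in(0,\infty]$, define
$$\hat c_i=\frac1h\sum_{j=i+1}^{i+k}\Delta_j^nX\,\Delta_j^nX^*\,1_{\{|\Delta^n_jX|\le u_n\}},\qquad 
V^n_t(g)=\Delta_n\sum_{i=0}^{\ell}g(\hat c_i),\qquad V_t(g)=\int_0^tg(c_s)\,ds .$$

**Assumption (H).**

1. The processes $b,\sigma$ are progressively measurable, the paths of $b$ are bounded on compact intervals, and $c$ is a semimartingale.
2. $u_n/\Delta_n^{\gamma}\to\infty$ for some $\gamma<1/2$.
3. Either $X$ is continuous, or for some $r\in[0,1)$ we have $u_n^{2-r}=o(\sqrt{\Delta_n})$ and $\sum_{s\le t}|\Delta X_s|^r<\infty$ a.s. for all $t$ (with $0^0=0$).

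We treat matrices as vectors of $\mathbb R^{d\times d}$. Norms are Euclidean, a dot denotes summation over all indices, and $g',g''$ are the gradient and Hessian of $g$. Let $M$ be the continuous martingale part of $c$, and set
$$\Gamma(x)^{ij,lm}=x^{il}x^{jm}+x^{im}x^{jl},\qquad 
G(x,y)=\int_0^1\big(g(x+wy)-wg(x+y)-(1-w)g(x)\big)\,dw .$$

**Theorem 1.** *Assume (H), $\theta_n\to\theta\in(0,\infty)$ and $g\in C^2(\mathbb R^{d\times d})$. Then, stably in law and jointly for any finite set of times $t>0$,*
$$\Delta_n^{-1/2}\big(V^n_t(g)-V_t(g)\big)\longrightarrow A^1_t+A^2_t+A^3_t+A^4_t+Z_t ,$$
*where*
$$\begin{aligned}
A^1_t&=-\frac\theta2\big(g(c_0)+g(c_{t-})\big), & A^2_t&=\frac1{2\theta}\int_0^t g''(c_s)\cdot\Gamma(c_s)\,ds,\\
A^3_t&=-\frac\theta{12}\int_0^tg''(c_s)\cdot d[M,M]_s,\qquad & A^4_t&=\theta\sum_{s<t}G(c_{s-},\Delta c_s).
\end{aligned}$$
*The process $Z$ is defined on an extension of the space. Conditionally on $\mathcal F$, it is a continuous centered Gaussian martingale with variance $\int_0^t g'(c_s)^{\otimes2}\cdot\Gamma(c_s)\,ds$.*

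This contains the main theorem of Jacod and Rosenbaum [6, Theorem 2.2], for the following reasons.

- Their Assumption (A′-$r$) gives (H1), with our $b$ equal to their $b'$, and gives $\sum_{s\le t}|\Delta X_s|^r<\infty$.
- For continuous $X$, their condition on $u_n$ is (H2). Otherwise they take $u_n\asymp\Delta_n^\varpi$ with $\frac{2p-1}{2(2p-r)}\le\varpi<\frac12$ and $p\ge3$. This implies $(2-r)\varpi>\frac12$, because $(2p-1)(2-r)-(2p-r)=2(p-1)(1-r)>0$.
- Their $c$ is an Itô semimartingale. So $d[M,M]_s=\tilde c_s\,ds$ in their notation, and $\Delta c_t=0$ a.s. for each fixed $t$. The bias terms therefore agree with theirs.
- A function that is $C^2$ on the closed cone of nonnegative matrices extends to a $C^2$ function on $\mathbb R^{d\times d}$, by Whitney's theorem. Nothing in Theorem 1 depends on the extension.

### Earlier work

Jacod and Rosenbaum treated smaller windows in [5]. In [6] they proved the theorem above for $g\in C^3$ with polynomial growth and for an Itô semimartingale $c$ whose coefficients are regular in time. Li, Liu and Xiu [8] later showed how to cancel the four biases by a multiscale jackknife. Figueroa-López, Pang and Wu [1] extended the theorem to general kernels, for $g\in C^3$ and continuous Itô volatility. I know of no earlier proof of the full theorem that is substantially simpler than the one in [6].

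That proof expands $g(\hat c_i)$ around $c_{t_i}$ and computes conditional moments of $\hat c_i-c_{t_i}$, with errors controlled by moduli of continuity of the coefficients. When $c$ jumps, the Taylor remainder is not negligible. The proof therefore separates the large volatility jumps, enlarges the filtration by them, treats windows with and without such jumps separately, and takes a second limit in the jump threshold.

### What is new

The new step is the path (7) below and the exact identity (10) that it yields. This removes from the proof of Theorem 1 the moment expansions of the spot estimator, the splitting of volatility jumps, the enlargement of the filtration and the second limit. It also weakens the hypotheses: $g$ need only be $C^2$, $c$ may be any semimartingale, and the drift needs no regularity in time. Section 4 proves the other three theorems of [6]. No result of [5] or [6] is used.

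Several supporting ideas are known. Lemma 3 is the classical argument for discretization errors, as in Rootzén [11] and Jacod and Protter [4]. Removing growth conditions on $g$ by a uniform approximation is the spatial localization of Li, Todorov and Tauchen [9] and Li and Xiu [7]. Mykland and Zhang [10] write window averages of a semimartingale as stochastic integrals. We prove what we need of each.

### Tools

We use Itô's formula, the Burkholder–Davis–Gundy (BDG) and Kunita–Watanabe inequalities, and dominated convergence for stochastic integrals. We also use the stable martingale central limit theorem ([2]; [3, Theorem IX.7.3]) in the following form.

**(S)** *Let $K^n$ be progressively measurable, with $E\int_0^t|K^n_s|^2ds<\infty$ for all $t$. Suppose that $\int_0^tK^n_s\,ds\to0$ and $\int_0^t|K_s^n|^2ds\to\int_0^tv_s\,ds$ in probability for each $t$. Then $\int K^n\cdot dW$ converges stably in law to $\int\sqrt v\,dW'$, where $W'$ is a Brownian motion independent of $\mathcal F$.*

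## 2. Two lemmas

Fix a horizon $T$. All times and windows below lie in $[0,T]$, and $K,K_q$ denote constants.

Let $\tau_m=\inf\{s:|b_s|+|c_s|>m\}$. Multiplying $b,\sigma,c$ by $1_{[0,\tau_m)}$ preserves (H). It changes nothing on the event $\{\tau_m>T\}$, whose probability tends to one as $m\to\infty$. **We may therefore assume that $b,\sigma,c$ are bounded.**

For $s\in(t_j,t_{j+1}]$ put $\underline s=t_j$. Define the following processes, which depend on $n$:
$$\xi_s=\frac{X'_s-X'_{\underline s}}{\sqrt{\Delta_n}},\qquad N_t=\int_0^t\big(\xi_s\,dX_s'^*+dX'_s\,\xi_s^*\big).$$
By BDG, $E|\xi_s|^q\le K_q$ for every $q>0$. By the product rule,
$$\xi_s\xi_s^*-\frac1{\Delta_n}\int_{\underline s}^sc_v\,dv=\frac{N_s-N_{\underline s}}{\sqrt{\Delta_n}}.\tag{1}$$
Let $\hat c'_i=h^{-1}\sum_{j=i+1}^{i+k}\Delta^n_jX'\Delta_j^nX'^*$ and $\bar c_i=h^{-1}\int_{I_i}c_s\,ds$. Summing (1) over the grid points of $I_i$ gives
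$$\hat c'_i=\bar c_i+\theta_n^{-1}(N_{t_i+h}-N_{t_i}).\tag{2}$$

**Lemma 2.** *For every $a<1/4$,*
$$\rho_n:=\max_i\sup_{s\in I_i}|N_s-N_{t_i}|=o_P(\Delta_n^a).$$
*Moreover,*
$$D_n:=\sum_j\big|\Delta_j^nX\Delta_j^nX^*1_{\{|\Delta_j^nX|\le u_n\}}-\Delta_j^nX'\Delta_j^nX'^*\big|=o_P(\sqrt{\Delta_n}).$$

*Proof.* There are $O(1/\Delta_n)$ windows. So for $q\ge2$, BDG gives $E\rho_n^q\le K_q\Delta_n^{-1}h^{q/2}\le K_q\Delta_n^{q/4-1}$. Taking $q$ large proves the first claim.

In the same way, (H2) shows that $\max_j|\Delta_j^nX'|\le u_n/2$ with probability tending to one. We work on this event. If $X$ is continuous, then $D_n=0$. Otherwise, note that for $|x|\le u/2$,
$$\big|(x+y)(x+y)^*1_{\{|x+y|\le u\}}-xx^*\big|\le3u\,(|y|\wedge u)\le 3u^{2-r}|y|^r .$$
(Consider $|y|\le u/2$ and $|y|>u/2$ separately.) Since $y\mapsto|y|^r$ is subadditive, $D_n\le3u_n^{2-r}\sum_{s\le T}|\Delta X_s|^r$. Now use (H3). ∎

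Each increment belongs to at most $k$ windows. Hence Lemma 2 and (2) give, in probability,
$$\max_i|\hat c_i-\bar c_i|\le\frac{D_n}h+\frac{\rho_n}{\theta_n}\to0,\qquad 
\sqrt{\Delta_n}\sum_i|\hat c_i-\hat c_i'|\le\frac{D_n}{\sqrt{\Delta_n}}\to0.\tag{3}$$

**Lemma 3.** *Let $H^n,H$ be uniformly bounded predictable processes of the appropriate dimensions. Suppose that, almost surely, $H_s^n\to H_s$ for all $s\in(0,t]$. Then, in probability,*
$$\int_0^t(H^n-H)\cdot dN\to0,\qquad\int_0^tH^n\cdot d[M,N]\to0,\qquad\int_0^tH^n\cdot d[N,N]\to\int_0^tH_s\cdot\Gamma(c_s)\,ds .$$
*Moreover, $Z^n:=\int g'(c_{s-})\cdot dN_s$ converges stably in law to $Z$.*

*Proof.* The point is that $\xi$ averages to $0$ and $\xi\xi^*$ averages to $c/2$. Precisely, let $\eta^n$ be an entry of $\xi$ or of $\xi\xi^*-c/2$. We claim that
$$\int_0^T\phi^n_s\eta_s^n\,ds\xrightarrow{P}0\quad\text{whenever }\phi^n\to\phi\text{ in }L^2[0,T]\text{ a.s.}\tag{4}$$

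First take $\phi^n=1_{[0,t]}$. Let $\zeta_s$ be an entry of $\xi_s$ or of (1). Then $E\zeta_s^2\le K$. Also $E|E(\zeta_s\mid\mathcal F_{\underline s})|\le K\sqrt{\Delta_n}$, since only the drift contributes. The integrals of $\zeta$ over the grid cells, once conditionally centered, are orthogonal and have variance at most $K\Delta_n^2$. Hence $E|\int_0^t\zeta_s\,ds|\le K\sqrt{\Delta_n}$. Since $c$ is Riemann integrable,
$$\int_0^t\frac1{\Delta_n}\int_{\underline s}^sc_v\,dv\,ds\to\frac12\int_0^tc_s\,ds.$$
This proves (4) for $1_{[0,t]}$, and hence for step functions with random values on a fixed partition.

In general, $E\|\eta^n\|_{L^2[0,T]}^2\le K$. By Cauchy–Schwarz we may therefore replace $\phi^n$ by $\phi$, and then $\phi$ by its averages over a fine fixed partition. This proves (4).

We turn to the three limits. The second moment of the first integral is at most $K(E\int_0^t|H^n-H|^4ds)^{1/2}$, which tends to $0$.

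Next, $d[M,N^{ij}]=\xi^i\,d[M,X'^j]+\xi^j\,d[M,X'^i]$. By Kunita–Watanabe, $[M,X']$ has a density in $L^2[0,T]$. So (4) gives the second limit.

For the third,
$$d[N^{ij},N^{lm}]=\big(\xi^i\xi^lc^{jm}+\xi^i\xi^mc^{jl}+\xi^j\xi^lc^{im}+\xi^j\xi^mc^{il}\big)\,ds .$$
By (4) we may replace $\xi\xi^*$ by $c/2$, which gives $\Gamma(c)$.

Finally, $dZ^n=\beta^n\,ds+K^n\cdot dW$, where $\beta^n$ and $K^n$ are linear in $\xi$ with bounded coefficients not depending on $n$. By (4), $\int_0^t\beta^nds\to0$ and $\int_0^tK^nds\to0$. By the third limit, $\int_0^t|K^n|^2ds\to\int_0^tg'(c)^{\otimes2}\cdot\Gamma(c)\,ds$. So (S) gives the stable convergence of $Z^n$ at any finite set of times, which is the sense in which we use it. ∎

## 3. Proof of Theorem 1

Fix $t>0$. By Lemma 3, it suffices to prove
$$\Delta_n^{-1/2}\big(V_t^n(g)-V_t(g)\big)-Z_t^n\xrightarrow{P}A^1_t+A^2_t+A^3_t+A^4_t.\tag{5}$$

By the first part of (3), all the $\hat c_i$ lie in a fixed ball with probability tending to one. So we may assume that $g$ has compact support. Then $g$ is Lipschitz, and the second part of (3) lets us replace $\hat c_i$ by $\hat c'_i$. By the subsequence criterion for convergence in probability, we may also assume that $\rho_n\to0$ a.s.

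### Step 1. A path from the volatility to its estimator

For $s\in[t_i,t_i+h]$, let $w^i_s=(t_i+h-s)/h$ be the fraction of the window that remains. For any semimartingale $U$, integration by parts gives
$$U_{t_i}+\int_{t_i}^sw^i_v\,dU_v=\frac1h\int_{I_i}U_{v\wedge s}\,dv.\tag{6}$$
Define
$$\boxed{\;Y_s^i=c_{t_i}+\int_{t_i}^sw_v^i\,dc_v+\theta_n^{-1}(N_s-N_{t_i}).\;}\tag{7}$$
By (6) and (2), this path runs from $Y^i_{t_i}=c_{t_i}$ to $Y^i_{t_i+h}=\hat c_i'$. Also by (6), for $s\in I_i$,
$$|Y^i_{s-}-c_{s-}|\le\sup_{(s-h)^+\le v<s}|c_v-c_{s-}|+\rho_n/\theta_n.\tag{8}$$
The right side tends to zero for every $s$, including the jump times of $c$. This is why the jumps need no separate treatment.

### Step 2. Averaging over the windows

For a continuous function $\Phi(w,y)$, put
$$\mathcal A_s^n[\Phi(w,y)]=\frac1k\sum_{i=0}^\ell1_{I_i}(s)\,\Phi(w_s^i,Y^i_{s-}).$$
This process is predictable and bounded by $\sup|\Phi|$.

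If $0<s<t$ and $n$ is large, exactly $k$ of the windows contain $s$. Their weights $w^i_s$ lie one in each interval $[j/k,(j+1)/k)$, $0\le j<k$. At most one of the windows contains $t$. By (8) and convergence of Riemann sums,
$$\mathcal A_s^n[\Phi(w,y)]\longrightarrow1_{\{s<t\}}\int_0^1\Phi(w,c_{s-})\,dw,\qquad 0<s\le t.\tag{9}$$
Outside a single null set, this holds for all $s$ and all $\Phi$. So $\Phi$ may also depend on $(\omega,s)$.

### Step 3. Itô's formula

By (6) with $U=g(c)$,
$$g(\hat c'_i)-\frac1h\int_{I_i}g(c_s)\,ds=\int_{I_i}dg(Y_s^i)-\int_{I_i}w^i_s\,dg(c_s).$$
Expand both differentials by Itô's formula, multiply by $\sqrt{\Delta_n}=\theta_n/k$, and sum over $i$. With $R(x,z)=g(x+z)-g(x)-g'(x)\cdot z$, we obtain the exact identity
$$\begin{aligned}
\sqrt{\Delta_n}\sum_{i=0}^\ell\Big(g(\hat c_i')-\frac1h\int_{I_i}g(c_s)\,ds\Big)
={}&\int_0^t\mathcal A^n_s[g'(y)]\cdot dN_s\\
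&+\frac1{2\theta_n}\int_0^t\mathcal A_s^n[g''(y)]\cdot d[N,N]_s\\
&+\int_0^t\mathcal A_s^n[wg''(y)]\cdot d[M,N]_s\\
&+\theta_n\int_0^t\mathcal A_s^n[wg'(y)-wg'(c_{s-})]\cdot dc_s\\
&+\frac{\theta_n}2\int_0^t\mathcal A^n_s[w^2g''(y)-wg''(c_{s-})]\cdot d[M,M]_s\\
&+\theta_n\sum_{s\le t}\mathcal A_s^n[R(y,w\Delta c_s)-wR(c_{s-},\Delta c_s)].
\end{aligned}\tag{10}$$
The five integrands are predictable and uniformly bounded, and (9) gives their limits.

- By Lemma 3, the first three terms are $Z_t^n+o_P(1)$, $A^2_t+o_P(1)$ and $o_P(1)$.
- The fourth integrand tends to $0$. So the fourth term is $o_P(1)$, by dominated convergence for stochastic integrals.
- The fifth term tends to $A_t^3$ by dominated convergence, since $\frac12\int_0^1(w^2-w)\,dw=-\frac1{12}$.
- In the sixth term, the summands are bounded by $K|\Delta c_s|^2$, which is summable. Since $\int_0^1\big(R(x,wz)-wR(x,z)\big)\,dw=G(x,z)$, this term tends to $A^4_t$.

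### Step 4. The edges

The normalized error exceeds the left side of (10) by
$$-\Delta_n^{-1/2}\int_0^t\big(1-\mathcal A_s^n[1]\big)\,g(c_s)\,ds .$$
On $(0,t]$, the nonnegative step function $1-\mathcal A^n_s[1]$ vanishes outside $(0,h]$ and $(t-h,t]$. On each of these intervals it moves between $0$ and $1$ in steps of height $1/k$ and width $\Delta_n$, so its integral there is $h/2+O(\Delta_n)$. Since $h/\sqrt{\Delta_n}\to\theta$, the expression tends to $A^1_t$. This proves (5), and hence Theorem 1. ∎

## 4. The debiased estimator

We now prove the remaining theorems of [6]. Put $C_j=\hat c_{jk}$ and $\delta_j=C_j-C_{j-2}$. The bias corrections in [6] use
$$Q^n_t=-\frac{\sqrt{\Delta_n}}8\sum_{i=0}^{\ell-k}g''(\hat c_i)\cdot(\hat c_{i+k}-\hat c_i)^{\otimes2},$$
$$J_t^n(F)=\sum_{j=3}^{\lfloor t/h\rfloor-3}F(C_{j-3},\delta_j)\,1_{\{|\delta_{j-1}|\vee|\delta_{j+1}|\vee u_n'<|\delta_j|\}},$$
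and the function
$$\tilde G(x,y)=-\frac18\int_0^1w^2\big(g''(x)+g''(x+(1-w)y)\big)\cdot y^{\otimes2}\,dw .$$

**Assumption (H′).** The process $c$ is an Itô semimartingale, and $[M,M]$ has locally Lipschitz paths. Also $u'_n\to0$, and $u_n'/\Delta_n^a\to\infty$ for some $a<1/4$.

This holds in the setting of [6], where $a<1/8$ is required. Parts (a), (b) and (c) below contain Theorems 2.5, 2.6 and 2.7 of [6], respectively.

**Theorem 4.** *Assume the hypotheses of Theorem 1, and let $t>0$. For (b) and (c), assume also (H′).*

*(a) $Q_t^n\to-\frac12A_t^2+A_t^3+\theta\sum_{s<t}\tilde G(c_{s-},\Delta c_s)$ in probability.*

*(b) If $F$ is continuous and $F(x,y)=O(|y|^2)$ uniformly on bounded sets, then $J_t^n(F)\to\sum_{s<t}F(c_{s-},\Delta c_s)$ in probability.*

*(c) Let*
$$\overline V^n_t=V_t^n(g)+\frac h2\big(g(\hat c_0)+g(\hat c_\ell)\big)-\frac3{4k}V_t^n(g''\cdot\Gamma)-\sqrt{\Delta_n}\,Q_t^n-h\,J_t^n(G-\tilde G).$$
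*Then $\Delta_n^{-1/2}\big(\overline V_t^n-V_t(g)\big)\to Z_t$ stably in law, jointly for any finite set of times $t>0$.*

### Proof of (a)

We use the same path over two consecutive windows. Let $\phi$ be a continuous function whose values are symmetric bilinear forms on $\mathbb R^{d\times d}$. Put $f(x,y)=\phi(x)\cdot(y-x)^{\otimes2}$. We show that
$$\begin{aligned}
\sqrt{\Delta_n}\sum_{i=0}^{\ell-k}f(\hat c_i,\hat c_{i+k})\xrightarrow{P}{}&\frac2\theta\int_0^t\phi(c_s)\cdot\Gamma(c_s)\,ds+\frac{2\theta}3\int_0^t\phi(c_s)\cdot d[M,M]_s\\
&+\theta\sum_{s<t}\int_0^1\big(f(c_{s-}+w\Delta c_s,c_s)+f(c_{s-},c_{s-}+w\Delta c_s)\big)\,dw.
\end{aligned}\tag{11}$$
Part (a) is the case $\phi=-g''/8$.

It suffices to treat smooth $\phi$. Indeed, the case of constant $\phi$ shows that $\sqrt{\Delta_n}\sum_i|\hat c_{i+k}-\hat c_i|^2$ is bounded in probability, so we can approximate $\phi$ uniformly on a large ball. As in Section 3, we may then cut off $f$ outside a large ball, replace $\hat c$ by $\hat c'$, and assume $\rho_n\to0$ a.s.

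Join the point $(c_{t_i},c_{t_i})$, where $f$ vanishes, to $(\hat c_i',\hat c_{i+k}')$ by the path
$$U^i=(Y^i,c)\ \text{ on }I_i,\qquad U^i=(\hat c'_i,Y^{i+k})\ \text{ on }I_{i+k}.$$
By (2) and (8), for each $s$ we have $U^i_{s-}\to(c_{s-},c_{s-})$, uniformly over the $i$ with $s\in I_i\cup I_{i+k}$. So the averaging of Step 2 applies to each of the two legs. Apply Itô's formula to $f(U^i)$, sum over $i$, and pass to the limit as in Step 3.

On the diagonal, $f=0$, $f'=0$ and
$$\tfrac12f''(x,x)\cdot(v_1,v_2)^{\otimes2}=\phi(x)\cdot(v_2-v_1)^{\otimes2}.$$
Hence the first-order terms tend to $0$. The second coordinate of $U^i$ minus the first has differential $(1-w^i)\,dc-\theta_n^{-1}dN$ on the first leg, and $w^{i+k}\,dc+\theta_n^{-1}dN$ on the second. By Lemma 3 and $\int_0^1w^2dw=\int_0^1(1-w)^2dw=\frac13$, the bracket terms of each leg tend to
$$\frac1\theta\int_0^t\phi(c_s)\cdot\Gamma(c_s)\,ds+\frac\theta3\int_0^t\phi(c_s)\cdot d[M,M]_s .$$
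The jumps of $U^i$ are $(w^i\Delta c,\Delta c)$ on the first leg and $(0,w^{i+k}\Delta c)$ on the second. By dominated convergence, they give the last line of (11). ∎

### Proof of (b)

Here we use the original, unlocalized process. Lemma 2 and (3) remain valid for it, since they are statements in probability. For $\varepsilon\in(0,1]$, write
$$c=c_0+M+B^\varepsilon+L^\varepsilon+\sum_{s\le\cdot}\Delta c_s1_{\{|\Delta c_s|>\varepsilon\}}.$$
Here $B^\varepsilon$ is continuous with finite variation, and $L^\varepsilon$ is the compensated sum of the jumps of size at most $\varepsilon$. Call an index $j$ *marked* if $((j-2)h,(j+1)h]$ contains a jump of size greater than $\varepsilon$.

**Marked indices.** Let $S$ be one of the finitely many times of such jumps in $(0,t)$. Define $l$ by $S\in(lh,(l+1)h]$, and put $w_n=l+1-S/h$. This jump marks $l,l+1,l+2$. For large $n$, these triples are disjoint and lie in the range of summation. By (3),
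$$C_{l-2}=c_{S-}+o_P(1),\qquad(\delta_l,\delta_{l+1},\delta_{l+2})=(w_n,1,1-w_n)\,\Delta c_S+o_P(1).$$

An Itô semimartingale a.s. has no jump in a given Lebesgue-null set of times, so the law of $S$ on $(0,t)$ is absolutely continuous. The set of values of $S$ for which $w_n\notin[\eta,1-\eta]$ has Lebesgue measure at most $2\eta(t+h)$. Its probability therefore tends to $0$ with $\eta$, uniformly in $n$.

It follows that, with probability tending to one, the indicator in $J^n_t(F)$ equals $1$ at $l+1$ and $0$ at $l$ and $l+2$. The contribution of the marked indices thus converges in probability to
$$\sum_{s<t}F(c_{s-},\Delta c_s)1_{\{|\Delta c_s|>\varepsilon\}}.$$
As $\varepsilon\to0$, this tends to the required limit.

**Unmarked indices.** By (3), $\max_j|C_j|$ is bounded in probability. So it remains to show that the sum of $|\delta_j|^21_{\{|\delta_j|>u'_n\}}$ over unmarked $j$ tends to $0$ in probability, as $n\to\infty$ and then $\varepsilon\to0$.

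By (6), for any semimartingale $U$,
$$\frac1h\int_{jh}^{(j+1)h}(U_s-U_{s-2h})\,ds=\int\psi_j\,dU,$$
where $\psi_j$ is a deterministic trapezoid with values in $[0,1]$ and support $[(j-2)h,(j+1)h]$. Hence, for unmarked $j$, we have $\delta_j=e_j+z_j$, where

- $e_j$ consists of $\int\psi_j\,dM$ and the two increments of $N$ coming from (2);
- $z_j$ consists of $\int\psi_j\,dB^\varepsilon$, $\int\psi_j\,dL^\varepsilon$ and the two truncation errors $\hat c-\hat c'$.

By (H′), the paths of $M$ are locally Hölder of every order below $1/2$. Together with Lemma 2, this gives $\max_j|e_j|=o_P(u'_n)$. So, with probability tending to one, $|\delta_j|1_{\{|\delta_j|>u'_n\}}\le2|z_j|$ for all unmarked $j$. It remains to bound the sum of squares of each part of $z_j$.

The norms of the truncation errors sum to at most $2D_n/h=o_P(1)$. The terms $\int\psi_j\,dB^\varepsilon$ tend to $0$ uniformly in $j$, and the sum of their norms is bounded. So both sums of squares tend to $0$.

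Finally, let $\tau$ be the first time at which $\sum_{s\le\cdot}(|\Delta c_s|^2\wedge1)$ exceeds $m$. Then
$$E\sum_j\Big|\int_0^\tau\psi_j\,dL^\varepsilon\Big|^2\le3\,E\sum_{s\le t\wedge\tau}|\Delta c_s|^21_{\{|\Delta c_s|\le\varepsilon\}}.$$
The right side does not depend on $n$. It tends to $0$ with $\varepsilon$ by dominated convergence, since the sum is at most $m+1$. As $P(\tau\le t)\to0$ when $m\to\infty$, this proves (b). ∎

### Proof of (c)

By (3), we have $\hat c_0\to c_0$, $\hat c_\ell\to c_{t-}$, and $V^n_t(f)\to V_t(f)$ for every continuous $f$, all in probability. The function $G-\tilde G$ satisfies the hypothesis of (b).

Put $\tilde A_t=\theta\sum_{s<t}\tilde G(c_{s-},\Delta c_s)$. After division by $\sqrt{\Delta_n}$, the four corrections in $\overline V^n_t$ converge in probability to
$$-A_t^1,\qquad-\tfrac32A^2_t,\qquad\tfrac12A_t^2-A^3_t-\tilde A_t,\qquad-A^4_t+\tilde A_t .$$
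Their sum is $-(A^1_t+A^2_t+A^3_t+A^4_t)$, so (c) follows from Theorem 1. ∎

As in [6], a subsequence argument extends (c) to $k_n\asymp\Delta_n^{-1/2}$. The studentized version follows because $V_t^n(g'^{\otimes2}\cdot\Gamma)$ converges in probability to the conditional variance of $Z_t$.
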